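# Steadily moving screw dislocations in a Hamiltonian anti-plane lattice model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Newton's equations for a two-dimensional anti-plane lattice model have solutions in which a screw dislocation glides at constant speed for all time. Every bond carries a smooth periodic potential, there is no damping, and no stability of the core is assumed. The main hypothesis is that the rows of the lattice are weakly coupled, as in a layered crystal. The stress that sustains the motion is smaller than every power of the coupling, and exponentially small for analytic potentials. Its work is balanced by the phonons left in the wake. General potentials are treated at speeds above the last lattice resonance, and potentials with quadratic wells at all subsonic speeds outside a discrete set. For quadratic wells we also show, at any coupling strength and outside a discrete set of speeds, that subsonic motion without radiation is impossible.

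## 1. Introduction

Crystals deform plastically because dislocations glide. Continuum models describe this through a law relating speed to stress, and that law is usually postulated. A perfect lattice at zero temperature has no friction, so any resistance to steady glide must come from the emission of lattice waves [2]. To derive a law of motion from the lattice, one first needs a solution of Newton's equations that contains a moving dislocation.

The static theory is well developed. Hudson and Ortner proved that an anti-plane lattice model has a globally stable screw dislocation [15]. Assuming strong stability of a single core, they then constructed equilibria with many dislocations [16]. Related metastability results appear in [1], and the far field of an equilibrium is analysed in [8, 13]. Motion has been studied in this setting through minimising movements [1] and Markov jump processes [14]. In both cases the dissipation is part of the model.

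Much less is known for Newton's equations. Atkinson and Cabrera [4] treated a one-dimensional chain with a piecewise linear force, and Celli and Flytzanis [12] and Ishioka [17] did the same for a planar lattice. These authors prescribe which bonds slip and solve the resulting linear problem. Whether the solution is consistent with the prescription must be checked afterwards, usually numerically, and it can fail [20]. For smooth forces there are simulations [11]. There are also existence theorems for chains whose potential is close to piecewise quadratic [9, 10]. We know of no existence theorem for a smooth potential in more than one dimension.

The planar problem differs from that of a chain in two ways. The dislocation has a long-range strain field of infinite energy. It also radiates into a continuum of phonon modes, which interact nonlinearly with each other and with that field along an infinite wake. In this paper we construct moving dislocations in the presence of both effects, for an anisotropic version of the model of [15, 16]. The results cover, for example, sinusoidal forces on all bonds.

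### 1.1. Outline

The model is set out in §2 and the results are stated in §3. The main one is Theorem 3.1, which gives existence together with the balance between applied stress and radiation. Theorems 3.2 and 3.3 concern potentials that are quadratic near their minima. In §4 we construct an approximate solution and establish a conservation law. Theorem 3.1 is proved in §5, and the other two theorems in §6.

## 2. Preliminaries

### 2.1. The lattice

Let $\Lambda$ be the triangular lattice generated by $a_1=(1,0)$ and $a_2=(\frac12,\frac{\sqrt3}2)$, and let $a_3=a_2-a_1$. We label a site by $(s,j)$, where $j\in\mathbb Z$ is its row and $s\in\mathbb Z+j/2$ is its abscissa. An anti-plane displacement $y:\Lambda\to\mathbb R$ evolves by Newton's equations for the formal Hamiltonian
$$
\sum_{\xi\in\Lambda}\Big[\tfrac12\dot y(\xi)^2+\phi\big(y(\xi+a_1)-y(\xi)\big)+\kappa\sum_{i=2,3}\psi\big(y(\xi+a_i)-y(\xi)\big)\Big].
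$$
Throughout, $\kappa>0$, and $\phi,\psi\in C^\infty(\mathbb R)$ are even and $1$-periodic with $\phi(0)=\psi(0)=0$ and $\phi''(0)=\psi''(0)=1$. The model of [16] corresponds to $\kappa=1$ and $\phi=\psi$. No glide plane is singled out.

### 2.2. Travelling dislocations

We look for solutions $y(s,j;t)=\tau j+Y_j(s-ct)$ with $c>0$. The constant $\tau$ is the applied strain, and
$$
\sigma:=2\kappa\psi'(\tau)
$$
is the applied shear stress. Define $D=(D_0,D_+,D_-)$ by
$$
D_0Y_j(s)=Y_j(s+\tfrac12)-Y_j(s-\tfrac12),\qquad D_\pm Y_j(s)=Y_{j+1}(s\pm\tfrac14)-Y_j(s\mp\tfrac14).
$$
With stars denoting formal adjoints, Newton's equations become
$$
c^2Y''+D_0^*\phi'(D_0Y)+\kappa\sum_\pm D_\pm^*\psi'(\tau+D_\pm Y)=0. \tag{2.1}
$$

For fixed $s$, the strain $DY(s)$ is a sequence of triples indexed by $j$. On such sequences we use the inner product
$$
\langle e,f\rangle=\sum_j\big(e^0_jf^0_j+\tfrac12e^+_jf^+_j+\tfrac12e^-_jf^-_j\big).
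$$
We write $|\cdot|$ for the $\ell^2$ norm and $|\cdot|_1$ for the $\ell^1$ norm. The unit vector $\iota_j=(0,\delta_{j0},\delta_{j0})$ represents one unit of slip between rows $0$ and $1$.

**Definition 2.1.** A *travelling dislocation* is a $C^2$ solution of (2.1) with $|\tau|\le\frac18$ such that $DY$ is a bounded continuous $\ell^2$-valued function and
$$
\limsup_{s\to+\infty}|DY(s)|<\tfrac18,\qquad \limsup_{s\to-\infty}|DY(s)-\iota|<\tfrac18 .
$$
It is *silent* if both upper limits are zero.

At each time, all but finitely many bond differences then lie within $\frac13$ of an integer. The displacement therefore has finitely many cores, and a net Burgers vector of modulus one in the sense of [15, 16].

### 2.3. Resonances

A wave of wave number $K$ in an isolated row has frequency $2|\sin(K/2)|$. It is excited by a source of speed $c\in(0,1)$ when
$$
2|\sin(K/2)|=cK. \tag{2.2}
$$
We call $c$ *non-resonant* if the positive roots $K_1<\dots<K_M$ of (2.2) are all simple. The resonant speeds form a sequence decreasing to zero. The largest is
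$$
c_*=\max_{u\ge\pi}\frac{|\sin u|}{u}\approx0.217.
$$
For $c\in(c_*,1)$ there is a single root $K_1<2\pi$, and its group velocity $c_g=\cos(K_1/2)$ is less than $c$.

## 3. Main results

### 3.1. Assumption on the potential

For the existence results we assume that the force between rows has a single peak.

**(H)** There is $r\in(0,\frac12)$ such that $\psi''>0$ on $(-r,r)$ and $\psi''<0$ on $(r,1-r)$.

An example is $\phi(a)=\psi(a)=(1-\cos2\pi a)/4\pi^2$. We show in §4.4 that (H) yields a static dislocation profile $\bar e$ for the limit $\kappa\to0$. Its nondegeneracy, which plays the part of the stability assumption in [16], is proved there too.

### 3.2. Existence results

**Theorem 3.1.** *Assume* (H) *and let $c\in(c_*,1)$. For every sufficiently small $\kappa>0$ there are an applied strain $\tau$ and a travelling dislocation $Y$ of speed $c$ with the following properties. The constants do not depend on $\kappa$.*

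*(1) With $\varepsilon=\big(2\kappa\psi''(\tau)/(1-c^2)\big)^{1/2}$,*
$$
|DY(s)-\bar e(\varepsilon s)|\le C\kappa^{1/4}(1+\varepsilon s_+)^{-1/4}.
$$
*In particular $DY(s)\to0$ as $s\to+\infty$, so no waves arrive from ahead.*

*(2) For every $p$ we have $0\le\sigma\le C_p\kappa^p$. If $\phi$ and $\psi$ are real analytic, then $\sigma\le C\exp\big(-1/(C\sqrt\kappa)\big)$.*

*(3) Let $\mathcal W(s)$ be the mean of $\sum_j|D_0Y_j|^2$ over $[s,s+2\pi/K_1]$. Then*
$$
\limsup_{s\to-\infty}\Big|\sigma-\Big(1-\frac{c_g}{c}\Big)\mathcal W(s)\Big|\le C\kappa\,\sigma .
$$
*Moreover, $\sigma=0$ if and only if $Y$ is silent.*

To leading order, $\mathcal W$ is the phonon energy per unit length of the wake. Part (3) thus equates the power $c\sigma$ of the applied stress with the flux $(c-c_g)\mathcal W$ of energy away from the core.

The next result needs neither (H) nor weak coupling, so it includes the isotropic model.

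**Theorem 3.2.** *Let $\kappa>0$. Suppose that $\phi''$ is constant near $0$ and that $\psi''$ is a positive constant near $\tau$. Put $\mu=\kappa\psi''(\tau)$. Let $c$ be subsonic, meaning $0<c^2<1+\mu/2$, and not of the form $2\sqrt{1+\mu}/((2n+1)\pi)$ with $n\in\mathbb N_0$. Then there is no silent travelling dislocation with speed $c$ and applied strain $\tau$.*

For such potentials we can also reach arbitrarily slow speeds, at which waves are emitted both ahead of the core and behind it.

**Theorem 3.3.** *Assume* (H)*, and suppose that $\phi$ and $\psi$ are quadratic near $0$. Let $c\in(0,1)$ be non-resonant. For every sufficiently small $\kappa>0$ there is a travelling dislocation of speed $c$ whose applied stress satisfies $0<\sigma\le C_p\kappa^p$ for every $p$.*

### 3.3. Strategy of the proof

- We split the Green's function of (2.1) into a regular part and a resonant part. The resonant part is an $\ell^2$-valued oscillator in which the moving coordinate acts as time. A splitting of this kind goes back to Beale's work on water waves [6].
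- With the oscillator switched off, the inverse function theorem gives a predictor near $\bar e$. The predictor is smooth on the scale $\kappa^{-1/2}$, so it forces the oscillator very weakly.
- The nonlinear forcing of the oscillator is not known to be integrable along the wake, and we do not try to prove dispersive decay. We show instead that its contribution to the oscillator energy is an exact derivative, up to integrable terms. This gives a bound that is independent of the length of the wake.
- The bound gives existence through the Leray–Schauder theorem. The same conservation law then determines the stress.

### 3.4. Possible extensions

*Isotropic lattices.* The existence theorems require small $\kappa$. Existence for $\kappa=1$ and $\phi=\psi$ remains open.

*Anharmonic wells.* For potentials such as the cosine, we prove $\sigma\ge0$ but not $\sigma>0$. For $c<c_*$ the conserved flux is indefinite, and our bound on the nonlinear wake is lost.

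*Uniqueness and stability.* The degree argument gives neither.

## 4. Ancillary results

In §§4–5 we assume (H) and fix a non-resonant $c\in(0,1)$. Constants depend only on $\phi$, $\psi$ and $c$ unless stated otherwise.

### 4.1. Rescaling

Put
$$
\varepsilon^2=\frac{2\kappa\psi''(\tau)}{1-c^2},\qquad x=\varepsilon s,\qquad d=(\varepsilon^{-1/2}D_0,D_+,D_-),\qquad e=dY. \tag{4.1}
$$
From now on primes on $Y$ and $e$ denote derivatives in $x$. Within §4 we treat $\varepsilon>0$ and $\tau$ as independent small parameters. The anharmonic part of the energy is
$$
N_\tau(e)=\sum_j\Big[\Phi(e^0_j)+\tfrac12\Psi_\tau(e_j^+)+\tfrac12\Psi_\tau(e^-_j)\Big],
$$
where
$$
\Phi(a)=\frac{\phi(\sqrt\varepsilon a)-\varepsilon a^2/2}{(1-c^2)\varepsilon^2},\qquad
\Psi_\tau(a)=\frac{\psi(\tau+a)-\psi(\tau)-\psi'(\tau)a}{\psi''(\tau)}-\frac{a^2}2 .
$$
Let $\gamma=c^2/(1-c^2)$ and $\mathsf A=\operatorname{diag}\big(1/(\varepsilon(1-c^2)),1,1\big)$. Dividing (2.1) by $(1-c^2)\varepsilon^2$ gives
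$$
\gamma Y''+d^*\big(\mathsf Ae+\nabla N_\tau(e)\big)=0. \tag{4.2}
$$
Adjoints and gradients refer to $\langle\cdot,\cdot\rangle$.

Since $\phi$ is even, $\Phi$ and $\Psi_\tau$ are smooth uniformly in $\varepsilon$ and $\tau$ on bounded sets. Both vanish at $0$ together with their first two derivatives. Hence, on bounded subsets of $\ell^2$,
$$
|N_\tau(e)|\le C|e|^3,\qquad|\nabla N_\tau(e)|_1\le C|e|^2,\qquad|\nabla^2N_\tau(e)-\nabla^2N_\tau(f)|\le C|e-f|,
$$
and the same holds for derivatives in $\tau$. Here $\nabla^2N_\tau(e)$ is multiplication by an $\ell^2$ sequence, so it maps $\ell^2$ to $\ell^1$. Periodicity of $\psi$ gives
$$
N_\tau(e-\iota)=N_\tau(e)+\langle e,\iota\rangle+\frac{\psi'(\tau)}{\psi''(\tau)}-\frac12,\qquad\nabla N_\tau(e-\iota)=\nabla N_\tau(e)+\iota. \tag{4.3}
$$

Let $\langle x\rangle=1+|x|$ and $\omega(x)=(1+x_+)^{1/4}$. For $\ell^2$-valued functions we use the norms
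$$
\|f\|_\infty=\sup|f|,\qquad\|f\|_\omega=\sup\omega|f|,\qquad\|f\|_{\mathcal Y}=\int\langle x\rangle^{1/4}|f|\,dx .
$$
We denote by $\mathcal X_1$ and $\mathcal X_\omega$ the spaces of continuous functions with finite first and second norm, and by $\mathcal Y$ the space defined by the third. Functions in $\mathcal X_\omega$ need not decay as $x\to-\infty$. By Young's inequality, convolution in $(x,j)$ with a kernel in $\mathcal Y$ maps $\ell^1$-valued functions to $\ell^2$-valued functions, boundedly in each of the three norms.

### 4.2. Splitting the Green's function

Let $(k,\theta)$ be dual to $(x,j)$, and write $K=\varepsilon k$ and $\lambda=2|\sin(\theta/2)|$. We use the same letter for a multiplier, its kernel and the corresponding operator. Then
$$
d=\big(2i\varepsilon^{-1/2}\sin\tfrac K2,\ e^{i\theta+iK/4}-e^{-iK/4},\ e^{i\theta-iK/4}-e^{iK/4}\big).
$$
The linear part of (4.2) has symbol $S=d^*\mathsf Ad-\gamma k^2$, where
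$$
\varepsilon^2S=P(K)+\varepsilon^2\big(2-2\cos\theta\cos\tfrac K2\big),\qquad P(K)=\frac{4\sin^2(K/2)-c^2K^2}{1-c^2}.
$$

Put $\varsigma_m=-\operatorname{sign}P'(K_m)$. Fix smooth cut-offs $\chi_m$, equal to $1$ near $K_m$ and supported in small disjoint intervals of $(0,\infty)$. For small $\varepsilon$, on the support of $\chi_m$ we can factorise
$$
\varepsilon^2S=-\varsigma_m\big(K-\varepsilon\Omega_m(\theta)\big)\,\alpha_m(K,\theta).
$$
Here $\varepsilon\Omega_m=K_m+O(\varepsilon^2)$, and $\alpha_m>0$ is smooth with $\alpha_m(K_m,\theta)=|P'(K_m)|+O(\varepsilon^2)$. Define
$$
b_m=\chi_m(K)\Big(\frac{\varepsilon}{\alpha_m}\Big)^{1/2}d,\qquad G=-\Big(1-\sum_m\big[\chi_m(K)^2+\chi_m(-K)^2\big]\Big)\frac{dd^*}{S}.
$$
The operator $G$ is real and symmetric, and $-\chi_m^2dd^*/S=\varsigma_mb_mb_m^*/(k-\Omega_m)$. This leads to the system
$$
e=Gn+2\operatorname{Re}\sum_mb_mZ_m,\qquad Z_m'=i\Omega_mZ_m+i\varsigma_mb_m^*n,\qquad n=\nabla N_\tau(e), \tag{4.4}
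$$
where $Z_m$ takes values in $\ell^2(\mathbb Z;\mathbb C)$.

The formal limit of $G$ is
$$
G_0=-\frac{\lambda^2}{k^2+\lambda^2}\,\Pi,\qquad \Pi e=\tfrac12(0,\,e^++e^-,\,e^++e^-).
$$

**Lemma 4.1.** *We have $G_0\in\mathcal Y$. The kernel $G$ is absolutely continuous in $x$, depends continuously on $\varepsilon$ in $\mathcal Y$, and satisfies*
$$
\|G-G_0\|_{\mathcal Y}\le C\varepsilon^{1/2},\qquad\int\langle x\rangle^{5/4}|G'(x)|\,dx\le C.
$$
*As an operator on $\ell^2$, $b_m(x)$ has norm at most $C_p\varepsilon^{-1}\langle x/\varepsilon\rangle^{-p}$ for every $p$, and its $\pm$ components are smaller by a factor $\varepsilon^{1/2}$. Finally, $G\iota=-\iota$ and $b_m^*\iota=0$.*

*Proof.* The symbol $b_m$ is a smooth, compactly supported function of $K$ whose components have sizes $1$, $\varepsilon^{1/2}$, $\varepsilon^{1/2}$. This gives its kernel bounds. The last two identities follow by evaluating the symbols at $k=0$.

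We measure the other kernels in $L^2(d\theta)$. Since $G_0(x)=-\frac\lambda2e^{-\lambda|x|}\Pi$, we have $|G_0|\le C\langle x\rangle^{-3/2}$ and $|G_0'|\le C\langle x\rangle^{-5/2}$.

Suppose that a symbol $g$ is supported where $|k|\sim\rho$ and that $\|(k\partial_k)^ig\|_{L^2(d\theta)}\le B$ for $i\le3$. Integration by parts bounds its kernel by $CB\rho\langle\rho x\rangle^{-3}$. Hence
$$
\|g\|_{\mathcal Y}\le CB(1+\rho^{-1/4}),\qquad\int\langle x\rangle^{5/4}|g'|\le CB\rho(1+\rho^{-5/4}). \tag{4.5}
$$

Let $\chi_0(K)$ be an even cut-off, equal to $1$ near $0$ and with small support. On that support,
$$
S=\lambda^2+k^2\big(1+O(\varepsilon^2+K^2)\big),\qquad d=(0,1,1)(e^{i\theta}-1)+\big(O(\varepsilon^{1/2}k),O(\varepsilon k),O(\varepsilon k)\big),
$$
and these estimates are stable under $k\partial_k$. Therefore
$$
\big|(k\partial_k)^i[\chi_0(G-G_0)]\big|\le C\,\frac{\varepsilon^{1/2}|k|\lambda+\varepsilon k^2}{k^2+\lambda^2}.
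$$
On dyadic pieces we may thus take $B=C\varepsilon^{1/2}\rho^{1/2}$ for $\rho\le1$, and $B=C(\varepsilon^{1/2}/\rho+\varepsilon)$ for $1\le\rho\le C/\varepsilon$. For $(1-\chi_0)G_0$ we may take $B=C\rho^{-2}$, with $\rho\ge1/(C\varepsilon)$. Summing (4.5) gives the stated bounds for both parts.

The remaining part is $(1-\chi_0)G=g(K,\theta)$. On its support $|\varepsilon^2S|\ge\langle K\rangle^2/C$, so $|\partial_K^ig|\le C\varepsilon\langle K\rangle^{-2}$. By Plancherel's theorem, its inverse transform $\check g(s)$ satisfies
$$
\|\langle s\rangle^3\check g\|_{L^2}+\|\langle s\rangle^3\check g'\|_{L^2}\le C\varepsilon.
$$
Its kernel is $\varepsilon^{-1}\check g(x/\varepsilon)$, which contributes $O(\varepsilon)$ to the first bound and $O(1)$ to the second. Continuity in $\varepsilon$ follows from the same estimates by dominated convergence. ∎

**Lemma 4.2.** *If $e$ and the $Z_m$ are bounded continuous $\ell^2$-valued solutions of* (4.4)*, then $e=dY$ for a $C^2$ solution $Y$ of* (4.2).

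*Proof.* Let $\mathcal L=\gamma\partial_x^2+dd^*\mathsf A$, so that $\mathcal Ld=dS$. Then $\mathcal Lb_mZ_m=-\chi_m^2dd^*n$, and so $\mathcal Le=-dd^*n$. In other words $e''=dF$, where $F=-\gamma^{-1}d^*(\mathsf Ae+n)\in\mathcal X_1$. Choose $Y$ with $Y''=F$. Each component of $f=DY-(\sqrt\varepsilon e^0,e^+,e^-)$ is then affine.

In the variable $s$, every function of the form $DY$ satisfies
$$
f^+_j(s+\tfrac14)-f^-_j(s+\tfrac34)=f^0_j(s+\tfrac12),\qquad f^+_j(s+\tfrac14)-f^-_j(s-\tfrac14)=f^0_{j+1}(s).
$$
Our $f$ satisfies these relations too, because $d$ is a left factor of the symbols $G$ and $b_m$. They show that the slope of $f_j^0$ does not depend on $j$. That slope tends to zero as $j\to\infty$, because $F_j$ and $e_j$ do so locally uniformly. Hence it vanishes.

Adding linear functions to the $Y_j$, we can make $f^0=0$. The two relations then force $f_j^+=f_j^-$ to be constant, and adding constants to the $Y_j$ makes $f=0$. Now $Y''=F$ is (4.2). ∎

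### 4.3. A decay estimate

**Lemma 4.3.** *There is $\eta>0$ with the following property. Let $V\in\mathcal X_1$ be a multiplication operator with $|V(x)|\le\eta$ for $|x|\ge R$. If $f\in\mathcal X_1$ solves $f=G(Vf)$ or $f=G_0(Vf)$, then $\|f\|_{\mathcal Y}\le C(R,\|V\|_\infty)\|f\|_\infty$.*

*Proof.* Write $(I-GV1_{|x|>R})f=G(V1_{|x|\le R}f)$. The right side lies in $\mathcal Y$, with the required bound. For small $\eta$, the Neumann series for the operator on the left converges both in $L^\infty$ and in $\mathcal Y$. ∎

### 4.4. The limit profile

As $\varepsilon\to0$, equation (4.2) formally becomes
$$
U_j''+\psi'(q_j)-\psi'(q_{j-1})=0,\qquad q_j=U_{j+1}-U_j. \tag{4.6}
$$
For sinusoidal $\psi$ this equation also describes a Josephson vortex in a layered superconductor [18].

**Proposition 4.4.** *Equation* (4.6) *has a solution with the following properties. For $j\ge1$,*
$$
U_{1-j}=-U_j,\qquad U_j(-x)=\tfrac12-U_j(x),\qquad U_j'<0,\qquad|q_j|<r.
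$$
*The profile $\bar e=(0,q,q)$ satisfies*
$$
\bar e=G_0\nabla N_0(\bar e),\qquad\bar e\in\mathcal X_\omega,\qquad\bar e'\in\mathcal Y,\qquad\bar e(-\infty)=\iota.
$$

*Proof. Construction.* We work on $x\ge0$, $j\ge1$, with $q_0=2U_1$. Let $\mathcal K$ be the set of continuous $U$ with $0\le U_j\le\frac14$ and $0\le q_j\le r$ for $j\ge1$. Put $\Theta^2=3\|\psi''\|_\infty$ and
$$
F_j(U)=\Theta^2U_j+\psi'(q_j)-\psi'(q_{j-1}).
$$
Let $TU$ be the bounded solution $V$ of $-V''+\Theta^2V=F(U)$ with $V(0)=\frac14$.

The map $F$ preserves order on $\mathcal K$, with $F(0)=0$ and $F(\frac14)=\Theta^2/4$. Since $0\le\psi'\le\psi'(r)$ on $[0,\frac12]$,
$$
F_{j+1}-F_j=\Theta^2q_j-2\psi'(q_j)+\psi'(q_{j+1})+\psi'(q_{j-1})\in[0,\Theta^2r].
$$
By the maximum principle, $T$ is an order-preserving map of $\mathcal K$ into itself, and
$$
(TU)_{j+1}-(TU)_j\le r(1-e^{-\Theta x}).
$$
Also, $\frac14-TU$ is the convolution of $e^{-\Theta|x|}/2\Theta$ with the odd extension of $\Theta^2/4-F(U)$. So $T$ preserves the property of being non-increasing in $x$. The iterates $T^n0$ therefore increase to a solution $U\in\mathcal K$ which is non-increasing in $x$ and has $q_j<r$ for $j\ge1$.

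*Non-triviality.* Let $g_j=\eta\rho^j\sin(\pi x/R)1_{[0,R]}$ with $0<\rho<1$, and let $\bar U=\frac14-g$. On $(0,R)$, the left side of (4.6) evaluated at $\bar U$ equals
$$
\big[\pi^2R^{-2}-(1-\rho)^2/\rho+O(\eta)\big]g_j\quad\text{for }j\ge2,
$$
$$
\big[\pi^2R^{-2}+1-\rho+2\psi''(\tfrac12)+O(\eta)\big]g_1\quad\text{for }j=1.
$$
Both are negative if we choose $\rho$ close to $1$, then $R$ large, then $\eta$ small. The kink at $x=R$ is concave. Hence $T\bar U\le\bar U$, so $U\le\bar U$. In particular $q_0\le q_0(R/2)<\frac12$ for $x\ge R/2$.

*Decay.* For $x\ge R/2$ and all $j\ge0$ we now have $q_j/C\le\psi'(q_j)\le Cq_j$. Test (4.6) with $\zeta^2U$, where $\zeta$ has compact support in $x>R/2$. Summation by parts and Young's inequality give
$$
\int\Big(\zeta_1^2q_0^2+\sum_{j\ge1}\zeta_j^2q_j^2\Big)dx\le C\int\sum_{j\ge1}\big(|\zeta_j'|^2+|\zeta_{j+1}-\zeta_j|^2\big)dx .
$$
Take for $\zeta$ a logarithmic cut-off centred at $(x_0,j_0)$, with radii $2$ and $x_0/2$. The right side is then at most $C/\log x_0$. The $q_j$ are uniformly Lipschitz, so $\sup_jq_j(x)\to0$ as $x\to\infty$. Since $\sum_{j\ge1}q_j\le\frac14$, it follows that $|q(x)|\to0$.

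*Conclusion.* Extend $U$ by the stated symmetries, which preserve (4.6). Then $p=-U'\ge0$ solves the linearised equation
$$
u_j''+\psi''(q_j)(u_{j+1}-u_j)-\psi''(q_{j-1})(u_j-u_{j-1})=0. \tag{4.7}
$$
Here $\psi''(q_j)>0$ for $j\neq0$. If some $p_j$ with $j\ge1$ had a zero, the strong maximum principle would make it vanish identically, and then its neighbours too. Since $U\not\equiv\frac14$, we conclude that $p_j>0$ for $j\ge1$.

With $\Delta$ the discrete Laplacian in $j$, we have $q''+\Delta\psi'(q)=0$. So $q$, $q'$ and $q''$ are bounded in $\ell^1$. The difference $\bar e-G_0\nabla N_0(\bar e)$ is bounded in $\ell^2$ and is annihilated by $\partial_x^2+\Delta$. Its Fourier series in $j$ has the form $A(\theta)e^{\lambda x}+B(\theta)e^{-\lambda x}$, so it vanishes.

Finally, $\nabla^2N_0(\bar e(x))\to0$ as $|x|\to\infty$, and Lemma 4.3 gives $\bar e'\in\mathcal Y$. Integrating from $+\infty$ gives $\bar e\in\mathcal X_\omega$. ∎

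Write $\bar V=\nabla^2N_0(\bar e)$ and $\bar g=\partial_\tau\nabla N_\tau(\bar e)|_{\tau=0}$. Neither depends on $\varepsilon$.

**Lemma 4.5.** *For $\mathcal X=\mathcal X_1$ and for $\mathcal X=\mathcal X_\omega$, the operator*
$$
\mathcal A(v,\tau)=\big(v-G_0(\bar Vv+\tau\bar g),\ \langle v(0),\iota\rangle\big)
$$
*is an isomorphism of $\mathcal X\times\mathbb R$.*

*Proof.* We can approximate $\bar V$ uniformly, and $G_0$ in $\mathcal Y$, by smooth functions with compact support in $(x,j)$. By the Arzelà–Ascoli theorem, $\mathcal A$ is therefore a compact perturbation of the identity. It remains to prove injectivity.

Let $\mathcal A(v,\tau)=0$. Pair the first component with $\bar V\bar e'$, and use $G_0\bar V\bar e'=\bar e'$ and (4.3). This gives
$$
0=\tau\int\langle\bar e',\bar g\rangle\,dx=-\tau\,\partial_\tau N_\tau(\iota)\big|_{\tau=0}=\tau .
$$
Thus $v=(0,h,h)$, and $h\in\mathcal Y$ by Lemma 4.3.

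Put $f=(\psi''(q)-1)h$, and let $u$ be the convolution of $f$ with $(1-e^{-i\theta})e^{-\lambda|x|}/2\lambda$. This kernel has modulus at most $\frac12$, so $u$ is bounded in $\ell^2$. Moreover $u_{j+1}-u_j=h_j$, and $u$ solves (4.7).

We now use a cut-off argument in the manner of [7]. Let
$$
Q(u)=\int\sum_j\big(|u_j'|^2+\psi''(q_j)(u_{j+1}-u_j)^2\big)dx,
$$
and let $\zeta_R=\zeta(x/R)$ be a standard cut-off. Every solution of (4.7) that is bounded in $\ell^2$ satisfies
$$
Q(\zeta_Ru)=\int|\zeta_R'|^2|u|^2\,dx\to0\qquad\text{as }R\to\infty.
$$
The even and odd parts of $u$ under $j\mapsto1-j$ are such solutions.

For the even part, the bond $j=0$ does not contribute to $Q$, and every other term is nonnegative. So this part is constant.

For the odd part, write $u_j=p_jg_j$ for $j\ge1$. For compactly supported $g$, equation (4.7) for $p$ gives
$$
Q(pg)=2\int\sum_{j\ge1}\big(p_j^2|g_j'|^2+\psi''(q_j)p_jp_{j+1}(g_{j+1}-g_j)^2\big)dx .
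$$
By truncation in $j$ and Fatou's lemma, this holds with "$\ge$" for $\zeta_Rg$. Hence $g$ is constant.

It follows that $h$ is a multiple of $q'$. As $q_0'(0)\ne0$, the condition $\langle v(0),\iota\rangle=0$ gives $v=0$. ∎

### 4.5. The predictor

**Lemma 4.6.** *Let $\mathcal X=\mathcal X_1$ or $\mathcal X_\omega$. If $\varepsilon$ and $\|w\|_{\mathcal X}$ are small, the problem*
$$
e=G\nabla N_\tau(e)+w,\qquad\langle e(0),\iota\rangle=\tfrac12 \tag{4.8}
$$
*has a unique solution $(e,\tau)$ in a fixed neighbourhood of $(\bar e,0)$. The solution is continuous in $\varepsilon$, is Lipschitz in $w$ uniformly in $\varepsilon$, and satisfies*
$$
\|e-\bar e\|_{\mathcal X}+|\tau|\le C(\varepsilon^{1/2}+\|w\|_{\mathcal X}).
$$
*If $w=0$, then $\tau=0$.*

*Proof.* By Lemma 4.1, the residual at $(\bar e,0)$ is $O(\varepsilon^{1/2}+\|w\|_{\mathcal X})$. The derivative at $(e,\tau)$ differs from $\mathcal A$ by $O(\varepsilon^{1/2}+\|e-\bar e\|_{\mathcal X}+|\tau|)$. Lemma 4.5 and the contraction principle give all but the last claim.

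The reflection $\mathsf Re(x)=(-e^0,e^-,e^+)(-x)$ commutes with $G$ and with $\nabla N_\tau$. We also have $\nabla N_{-\tau}(-e)=-\nabla N_\tau(e)$. By (4.3) and $G\iota=-\iota$, the map $(e,\tau)\mapsto(\iota-\mathsf Re,-\tau)$ therefore preserves (4.8) when $w=0$. It fixes $(\bar e,0)$, so uniqueness in $\mathcal X_1$ gives $\tau=0$. ∎

The *predictor* $e^\flat$ is the solution for $w=0$. For small $\tau$, put $n^\flat=\nabla N_\tau(e^\flat)$. The next lemma bounds the force that it exerts on the oscillators.

**Lemma 4.7.** *We have $\|(e^\flat)'\|_{\mathcal Y}\le C$ and, uniformly in $\tau$,*
$$
\sum_m\big(\|b_m^*n^\flat\|_{\mathcal Y}+\|b_m^*n^\flat\|_\omega\big)\le C_p\varepsilon^p\qquad\text{for every }p.
$$
*If $\phi$ and $\psi$ are real analytic, the right side may be replaced by $Ce^{-1/(C\varepsilon)}$.*

*Proof.* The identity $\partial^{p+1}e^\flat=G'\partial^p\nabla N_0(e^\flat)$ shows inductively that all derivatives of $e^\flat$ are bounded in $\mathcal X_1$, uniformly in $\varepsilon$. Lemma 4.3 with $V=\nabla^2N_0(e^\flat)$ bounds $(e^\flat)'$ in $\mathcal Y$. A second induction bounds $\partial^pe^\flat$ and $\partial^pn^\flat$ in $\mathcal Y$ for all $p\ge1$.

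Now write
$$
b_m^*n^\flat=\varepsilon^p\,\big[b_m^*/(iK)^p\big]\,\partial^pn^\flat.
$$
The kernel in brackets is $O(\varepsilon^{-1}\langle x/\varepsilon\rangle^{-2})$. This proves the first estimate.

In the analytic case, the translates $u(t)=e^\flat(\cdot+t)$ and $f(t)=(e^\flat)'(\cdot+t)$ solve
$$
\dot u=G'\nabla N_0(u),\qquad\dot f=G'\big(\nabla^2N_0(u)f\big)
$$
in $\mathcal X_1\times\mathcal Y$. This vector field is holomorphic and bounded on a complex neighbourhood of the initial point, uniformly in $\varepsilon$. By Picard iteration, the solution extends holomorphically to a disc $|t|\le\rho$ that is independent of $\varepsilon$.

For real $t$,
$$
b_m^*n^\flat=\big[b_m^*e^{-ikt}/(ik)\big]\big(\nabla^2N_\tau(u(t))f(t)\big),
$$
and by analyticity this also holds at $t=-i\rho$. There the multiplier contains the factor $e^{-\rho k}$, and $k\ge1/(C\varepsilon)$ on the support of $b_m$. ∎

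### 4.6. The energy flux

The following bilinear form is of the type used in [5] to obtain conserved quantities for nonlocal equations. For an operator-valued kernel $g$, let
$$
\beta_g[f,h](X)=\Big(\iint_{y<X<x}-\iint_{x<X<y}\Big)\langle g(x-y)f(y),h(x)\rangle\,dy\,dx .
$$
Differentiating in $X$ gives
$$
\beta_g[f,h]'=\langle f,g^*h\rangle-\langle gf,h\rangle,\qquad\text{and in particular}\quad\beta_{G'}[f,f]'=-2\langle G'f,f\rangle. \tag{4.9}
$$

Put $I_g=\int|s|\langle s\rangle^{1/4}\|g(s)\|\,ds$. In the integrals defining $\beta_g$, one of $x,y$ exceeds $X$ and both lie within $|x-y|$ of $X$. Hence
$$
|\beta_g[f,h]|\le CI_g\,\omega^{-2}\|f\|_\omega\|h\|_\omega,\qquad\limsup|\beta_g[f,h]|\le I_g\limsup|f|\,\limsup|h|, \tag{4.10}
$$
where the upper limits are taken at either end of the line. By Lemma 4.1, $I_{b_m}\le C\varepsilon$. Likewise $I_{G'}\le C$, provided $f$ is measured in $\ell^1$.

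We also record an identity for the oscillator. If $Z'=i\Omega_mZ+if$, then $\operatorname{Re}\langle Z',f\rangle=\operatorname{Re}\langle i\Omega_mZ,f\rangle$, and so
$$
\langle Z,\Omega_mZ\rangle'=-2\operatorname{Re}\langle Z',f\rangle. \tag{4.11}
$$

**Lemma 4.8.** *Let $(e,Z)$ be a bounded solution of* (4.4)*, and put $E_m=\langle Z_m,\Omega_mZ_m\rangle$. Then*
$$
\mathcal H[e,Z]=\sum_m\varsigma_mE_m+N_\tau(e)+\tfrac12\beta_{G'}[n,n]+2\operatorname{Re}\sum_m\beta_{b_m}[Z_m',n]
$$
*is constant in $x$. The pair $(e-\iota,Z)$ also solves* (4.4)*, and*
$$
\mathcal H[e-\iota,Z]=\mathcal H[e,Z]+\frac{\psi'(\tau)}{\psi''(\tau)}.
$$

*Proof.* By (4.9) and (4.11),
$$
\mathcal H'=\Big\langle e'-G'n-2\operatorname{Re}\sum_m b_mZ_m',\,n\Big\rangle=0.
$$
That $(e-\iota,Z)$ is a solution follows from (4.3) and Lemma 4.1.

For a decaying kernel $g$, integration in $x$ gives $\beta_{g'}[f,\iota]=-\langle gf,\iota\rangle$. Therefore
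$$
\beta_{G'}[n,\iota]=\beta_{G'}[\iota,n]=-\langle Gn,\iota\rangle,\qquad\beta_{G'}[\iota,\iota]=1,\qquad\beta_{b_m}[Z_m',\iota]=-\langle b_mZ_m,\iota\rangle.
$$
Replace $(e,n)$ by $(e-\iota,n+\iota)$ in $\mathcal H$ and use (4.3). The terms paired with $\iota$ cancel by the first equation of (4.4), which leaves the stated difference. ∎

## 5. Proof for general potentials

We now prove Theorem 3.1. Here $M=1$ and $\varsigma_1=1$, and we write $b$, $\Omega$, $Z$, $E$ without an index. Fix a small $\kappa$. All values of $\varepsilon$ that occur are comparable to $\sqrt\kappa$, and $\delta$ denotes the bound of Lemma 4.7 over this range.

### 5.1. A truncated problem

For $L\in\mathbb N$, let $\zeta(x,j)=\zeta_0(x/L)1_{|j|\le L}$. Here $\zeta_0$ is smooth, takes values in $[0,1]$, equals $1$ on $[-1,1]$ and is supported in $[-2,2]$.

Consider pairs $(z,\hat\tau)$, where $z$ is continuous, complex-valued and supported in $[-2L,2L]\times[-L,L]$, and $\|z\|_\omega+|\hat\tau|\le\rho$. The radius $\rho$ is small and independent of $\kappa$ and $L$. Given such a pair:

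- define $\varepsilon$ by (4.1), with $\hat\tau$ in place of $\tau$;
- let $(e,\tau)$ solve (4.8) with $w=2\operatorname{Re}bz$, and put $n=\nabla N_\tau(e)$;
- let $Z$ solve $Z'=i\Omega Z+i\zeta b^*n$ with $Z=0$ for $x\ge2L$.

Set $\mathcal T(z,\hat\tau)=(\zeta Z,\tau)$. This map is continuous, and it is compact by the Arzelà–Ascoli theorem.

### 5.2. The a priori estimate

**Lemma 5.1.** *If $\kappa$ is small and $(z,\hat\tau)=t\,\mathcal T(z,\hat\tau)$ for some $t\in[0,1]$, then*
$$
\|tZ\|_\omega+\|e-e^\flat\|_\omega+|\tau|\le C\delta,
$$
*where $C$ does not depend on $L$ or $t$.*

*Proof.* Let $A=\|tZ\|_\omega$, which is finite. Put $v=e-e^\flat$ and $\nu=n-n^\flat$. Since $z=t\zeta Z$, Lemma 4.6 and the equation for $Z$ give
$$
\|v\|_\omega+|\tau|+\sup\omega|\nu|_1\le CA,\qquad\|tZ'\|_\omega+\|z'\|_\omega\le C(A/\varepsilon+\delta). \tag{5.1}
$$
Integrate (4.11) from $X$ to $\infty$, and use $t\zeta Z'=z'-t\zeta'Z$. This gives
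$$
\begin{aligned}
tE(X)&=2\operatorname{Re}\int_X^\infty\langle tZ',\zeta b^*n^\flat\rangle-2\operatorname{Re}\int_X^\infty\langle t\zeta'Z,b^*\nu\rangle+2\operatorname{Re}\int_X^\infty\langle z',b^*\nu\rangle\\
&=:\mathrm T_1+\mathrm T_2+\mathrm T_3 .
\end{aligned}
$$

*The term $\mathrm T_1$.* By Lemma 4.7 and (5.1),
$$
|\mathrm T_1|\le C\omega(X)^{-2}(A/\varepsilon+\delta)\delta.
$$

*The term $\mathrm T_2$.* Since $\int\sup_j|\zeta'|\,dx\le C$, we have $|\mathrm T_2|\le C\omega(X)^{-2}A^2$.

*The term $\mathrm T_3$.* A direct estimate would grow with $L$, so we extract an exact derivative. Subtracting the equations for $e$ and $e^\flat$ gives
$$
w=v-G\nu-h,\qquad h=G\big(\nabla N_\tau(e^\flat)-\nabla N_0(e^\flat)\big).
$$
Here $h'=G\big((\nabla^2N_\tau-\nabla^2N_0)(e^\flat)\,(e^\flat)'\big)$, so $\|h'\|_{\mathcal Y}\le C|\tau|\le CA$.

Define the two Taylor remainders
$$
R_1=N_\tau(e^\flat+v)-N_\tau(e^\flat)-\langle n^\flat,v\rangle,\qquad R_2=\nu-\nabla^2N_\tau(e^\flat)v.
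$$
Both are $O(|v|^2)$, and the chain rule gives $R_1'=\langle v',\nu\rangle+\langle R_2,(e^\flat)'\rangle$. Combining this with (4.9), we obtain
$$
2\operatorname{Re}\langle z',b^*\nu\rangle=\Big(R_1+\tfrac12\beta_{G'}[\nu,\nu]+2\operatorname{Re}\beta_b[z',\nu]\Big)'-\langle R_2,(e^\flat)'\rangle-\langle h',\nu\rangle .
$$
By (4.10) and (5.1), the expression in parentheses is at most $C\omega^{-2}(A^2+\varepsilon\delta A)$ in modulus. The factor $1/\varepsilon$ in the bound for $z'$ is cancelled here by $I_b\le C\varepsilon$. Since $(e^\flat)'$ and $h'$ lie in $\mathcal Y$, the last two terms have integrals over $(X,\infty)$ of size at most $C\omega(X)^{-2}A^2$. Hence
$$
|\mathrm T_3|\le C\omega(X)^{-2}(A^2+\varepsilon\delta A).
$$

*Conclusion.* Because $\Omega\ge1/(C\varepsilon)$ and $t\le1$, we have $tE\ge|tZ|^2/(C\varepsilon)$. Multiplying by $\varepsilon\,\omega(X)^2$ and taking the supremum over $X$ gives
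$$
A^2\le C\varepsilon A^2+CA\delta+C\varepsilon\delta^2.
$$
For small $\varepsilon$ this implies $A\le C\delta$, and (5.1) gives the other two bounds. ∎

### 5.3. Conclusion of the proof of Theorem 3.1

#### 5.3.1. Existence and proof of (1)

The Leray–Schauder theorem states that a compact map $\mathcal T$ on a closed ball centred at $0$ has a fixed point, provided no boundary point $u$ satisfies $u=t\mathcal Tu$ with $t\in[0,1]$. For small $\kappa$, Lemma 5.1 verifies this condition. We obtain a fixed point for every $L$, with $\hat\tau=\tau_L$.

The corresponding $e_L$ and $Z_L$ and their derivatives are bounded in $\ell^2$, uniformly in $x$ and $L$. Along a subsequence, $\tau_L\to\tau$, and each coordinate of $e_L$ and $Z_L$ converges locally uniformly. Thus $e_L(x)$, $Z_L(x)$ and $n_L(x)$ converge weakly in $\ell^2$ for every $x$, and the limit of $n_L$ is $\nabla N_\tau(e)$.

The kernels $G$ and $b$ and the operator $\Omega$ converge in norm, since $\varepsilon_L\to\varepsilon$. By dominated convergence, the limit $(e,Z)$ solves (4.4), with $\varepsilon$ and $\tau$ related by (4.1). It satisfies
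$$
\|Z\|_\omega+|\tau|\le C\delta,\qquad\|e-\bar e\|_\omega\le C\varepsilon^{1/2}.
$$
Lemma 4.2 now gives a travelling dislocation with $DY=(\sqrt\varepsilon e^0,e^+,e^-)$. This proves (1).

#### 5.3.2. Proof of (2)

Letting $x\to+\infty$ shows that $\mathcal H[e,Z]=0$. Put $\tilde e=e-\iota$ and $\tilde n=\nabla N_\tau(\tilde e)$. By Lemma 4.8,
$$
\mathcal H[\tilde e,Z]=\frac{\psi'(\tau)}{\psi''(\tau)}=\frac{\sigma}{(1-c^2)\varepsilon^2}.
$$

In the rest of the proof, all upper limits are taken as $x\to-\infty$. Let $a=\limsup|Z|$, so that $a\le C\delta\le\varepsilon^2$. We have $\limsup|\tilde e|\le C\varepsilon^{1/2}$, as well as
$$
\tilde e=G\tilde n+2\operatorname{Re}bZ,\qquad|\tilde n|_1\le C|\tilde e|^2.
$$
Absorbing the quadratic term, we find
$$
\limsup|\tilde e|\le Ca,\qquad\limsup|\tilde n|_1\le Ca^2,\qquad\limsup|Z'-iK_1Z/\varepsilon|\le C\varepsilon a. \tag{5.2}
$$
By (4.10), it follows that $\limsup|\mathcal H[\tilde e,Z]-E|\le Ca^3$. Since $\varepsilon\Omega=K_1+O(\varepsilon^2)$, we arrive at
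$$
\limsup\Big|\sigma-(1-c^2)\,\varepsilon K_1|Z|^2\Big|\le C\varepsilon^3a^2. \tag{5.3}
$$
Evaluating along a sequence on which $|Z|\to a$ gives
$$
\varepsilon a^2/C\le\sigma\le C\varepsilon a^2. \tag{5.4}
$$
Together with $a\le C\delta$ and Lemma 4.7, this proves (2).

#### 5.3.3. Proof of (3)

Let $b^0$ be the first component of the symbol $b$ at $K=K_1$. By (2.2),
$$
b^0=icK_1|P'(K_1)|^{-1/2}\big(1+O(\varepsilon^2)\big).
$$
For $0\le y\le2\pi\varepsilon/K_1$, the estimates (5.2) and the kernel bound for $b$ give
$$
e^0(x+y)=2\operatorname{Re}\big(e^{iK_1y/\varepsilon}\,b^0Z(x)\big)+\text{error},
$$
where the error has upper limit at most $C\varepsilon^2a$ in $\ell^2$, uniformly in $y$. Square this, average over $y$, and use $D_0Y=\sqrt\varepsilon e^0$. We obtain
$$
\limsup\Big|\mathcal W(x/\varepsilon)-\frac{2\varepsilon c^2K_1^2}{|P'(K_1)|}\,|Z(x)|^2\Big|\le C\varepsilon^3a^2.
$$
Now $(1-c^2)|P'(K_1)|=2cK_1(c-c_g)$. Comparing with (5.3) and using (5.4) gives the estimate in (3).

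If $\sigma=0$, then $a=0$, and $Y$ is silent by (5.2). If $Y$ is silent, then $\mathcal W\to0$, and the estimate in (3) forces $\sigma=0$. ∎

## 6. Proofs for potentials with quadratic wells

### 6.1. Proof of Theorem 3.2

The argument continues the radiation amplitude analytically along the dispersion relation, as in proofs that embedded eigenvalues are absent [19]. We work in the unscaled variable $s$, with dual variable $K$.

Suppose that $Y$ is silent. By (2.1), $Y''(s)\to0$ in $\ell^2$ as $s\to\pm\infty$. The difference $Y'-D_0Y$ is a local average of $Y''$, so $Y'$ is bounded in $\ell^2$ and also tends to zero at both ends. Define
$$
g^0=\phi'(D_0Y)-D_0Y,\qquad g^\pm=\kappa\psi'(\tau+D_\pm Y)-\kappa\psi'(\tau)-\mu D_\pm Y.
$$
The range of $DY$ is relatively compact in $\ell^2$, so $g$ vanishes for large $|j|$. It also vanishes for large positive $s$, and it equals $-\mu\iota$ for large negative $s$. Thus $g'$ has compact support.

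Differentiating (2.1) gives $\Gamma Y'=f$, where $f=-\sum_{i\in\{0,+,-\}}D_i^*(g^i)'$ and $\Gamma$ has symbol
$$
\Gamma(K,\theta)=4\sin^2\tfrac K2-c^2K^2+4\mu\big(1-\cos\theta\cos\tfrac K2\big).
$$
The transform $\hat f$ is entire in $K$ and a trigonometric polynomial in $\theta$. The total masses of $(g^0)'$ and $(g^\pm)'$ are $0$ and $\mu$, so
$$
\hat f(K,\theta)=2i\mu\theta+O(|K|^2+|\theta|^2). \tag{6.1}
$$

The equation $\Gamma=0$ reads $\cos\theta=h(K)$, where
$$
h(K)=\frac{4\sin^2(K/2)-c^2K^2+4\mu}{4\mu\cos(K/2)}.
$$
The numerator has a positive zero. By the hypothesis on $c$, this zero is not an odd multiple of $\pi$. So there is an interval on which $|h|<1$ and $h'\ne0$. Hence there are a compact interval $J\subset(0,\pi)$ and a smooth monotone function $K(\theta)$ on $J$ with $\Gamma(K(\theta),\theta)=0$.

Test $\Gamma Y'=f$ with $\zeta_0(s/R)e^{iK(\theta)s}u(\theta)$, where $u\in L^2(J)$ and $\zeta_0$ is as in §5.1. Applied to this test function, $\Gamma$ gives a function of size $O(1/R)$ supported in $R-1\le|s|\le2R+1$. Since $Y'$ tends to zero at both ends, letting $R\to\infty$ gives $\hat f(K(\theta),\theta)=0$ on $J$.

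The product $\hat f(K,\theta)\hat f(K,-\theta)$ is a polynomial in $\cos\theta$ with entire coefficients. Substituting $\cos\theta=h(K)$ gives a meromorphic function of $K$ which vanishes on an interval, and hence identically. Near $K=0$, however, this substitution means
$$
\theta^2=-\frac{1+\mu/2-c^2}{2\mu}K^2+O(K^4).
$$
By (6.1), the function then equals $-2\mu(1+\mu/2-c^2)K^2+O(K^3)$. This is a contradiction. ∎

### 6.2. Proof of Theorem 3.3

We repeat the construction of §5.1 in $\mathcal X_1$, with one unknown $z_m$ for each root $K_m$. Thus $w=2\operatorname{Re}\sum_m b_mz_m$, and $Z_m$ solves
$$
Z_m'=i\Omega_mZ_m+i\varsigma_m\zeta b_m^*n,\qquad Z_m=0\ \text{ for }\varsigma_mx\ge2L.
$$

*The a priori estimate.* Choose the radius $\rho$ small compared with the interval on which the potentials are quadratic. By Proposition 4.4 and Lemma 4.6, there is $R$, independent of $\kappa$ and $L$, such that:

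- $n=n^\flat=0$ and $N_\tau(e)=0$ for $x\ge R$;
- $n=n^\flat=-\iota$ and $N_\tau(e-\iota)=0$ for $x\le-R$;
- the first components of $n$ and $n^\flat$ vanish everywhere.

So $\nu=n-n^\flat$ is supported in $[-R,R]$, and only the $\pm$ components of $b_m$ act on it.

Consider a solution of the homotopy equation, and let $A=\max_m\|tZ_m\|_\infty$. Lemmas 4.1, 4.6 and 4.7 give
$$
\|b_m^*n\|_{\mathcal Y}\le\delta+C\varepsilon^{1/2}A .
$$
Since $e^{i\Omega_mx}$ is unitary, $A\le\delta+C\varepsilon^{1/2}A$. Hence $A+|\tau|\le C\delta$, which replaces Lemma 5.1. For $t=1$, the same bound gives $|Z_m(x)|\le C\langle x\rangle^{-1/4}$ when $\varsigma_mx\ge0$, uniformly in $L$.

The argument of §5.3.1 now yields a solution of (4.4), and so a travelling dislocation. It satisfies $|\sigma|\le C\delta$, and $Z_m\to0$ as $\varsigma_mx\to+\infty$.

*The sign of the stress.* Each $E_m$ has limits at $\pm\infty$, because $b_m^*n$ is integrable. Evaluate $\mathcal H[e,Z]$ as $x\to+\infty$ and $\mathcal H[e-\iota,Z]$ as $x\to-\infty$. In both cases only the terms $E_m$ survive, and Lemma 4.8 gives
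$$
\frac{\psi'(\tau)}{\psi''(\tau)}=\sum_{\varsigma_m=1}E_m(-\infty)+\sum_{\varsigma_m=-1}E_m(+\infty)\ge0 .
$$
If $\sigma=0$, then $\tau=0$ and every $Z_m$ tends to zero at both ends. By (4.4), the dislocation is then silent. For fixed $c$ and all sufficiently small $\kappa>0$, the speed $c$ is not of the form $2\sqrt{1+\kappa}/((2n+1)\pi)$, so this contradicts Theorem 3.2. Therefore $\sigma>0$. ∎
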